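# A positive lattice Fokker-Planck equation and the exact current through a finite pore

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a lattice Fokker-Planck equation that keeps populations non-negative and is stable for every time step. In a uniform field it satisfies Ohm's law and Boltzmann equilibrium exactly, and in smooth fields it converges at second order in any dimension. We apply it to ion transport through a pore joining two Maxwellian reservoirs. The underlying discrete-velocity model is solved explicitly, which yields the exact current of the continuum problem at any field, friction and pore length. The lattice current is proved to converge to this value, with an error bound.

## I. Introduction

Lattice Boltzmann methods advance a distribution function by alternating exact streaming with a local collision. Melchionna, Succi and Hansen [1] carried this structure over to the Fokker-Planck equation (FPE) by projecting the collision operator on a few Hermite polynomials. Their five-speed scheme requires $\gamma\Delta t<1/2$, where $\gamma$ is the friction, and drift speeds below the thermal speed. It was later extended to any dimension [2] and given a second-order time integrator [3]. These schemes do not guarantee non-negative populations, and their accuracy was assessed by formal expansions and numerical tests. Structure-preserving finite-difference and finite-volume schemes are available [4–6], but they are not of the stream-and-collide type.

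The test problem of Ref. [1], a pore between two reservoirs, raises a second difficulty. The reference solution of Piasecki, Allen and Hansen [7] matches only the total incoming fluxes, and its authors observed that it is not everywhere positive. With the full Maxwellian inflow imposed, existence and uniqueness results are available for a slab [8]. The half-space problem has been solved [9,10], and so has the pore in the high-friction limit [11]. We know of no explicit solution at finite length and friction, and of no error bound for a lattice scheme in this problem.

In this paper we address both difficulties by writing the velocity as a sum of $N$ two-valued spins. This gives three results.

1. A lattice FPE that is positive and stable for all $\gamma\Delta t$ and for drifts up to $\sqrt N$ thermal speeds, with bulk error $O(\Delta t^2+1/N)$.
2. The exact current through the pore, for $N+1$ velocities and for the continuum FPE.
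3. A bound $O(1/N+\sqrt N\Delta t)$ on the error of the lattice current, kinetic boundary layers included.

Several ingredients are borrowed. The spin dynamics is the Ehrenfest urn, whose relation to Brownian motion is classical [12]. Binomial velocity sets were used for BGK models in Ref. [13]. Our stationary equation is that of the fluid queue of Anick, Mitra and Sondhi [14], who found its spectrum and solved the half-line problem by turning boundary conditions into a zero of high order. Its diffusion limit was studied by Knessl and Morrison [15]. What we add is the fully discrete scheme, the solution with two boundaries, and the error bounds.

Section II introduces the collision operator and Sec. III the lattice equation. The pore model is set up in Sec. IV and solved in Sec. V. Section VI treats the continuum limit, and Sec. VII concludes. The error estimates are proved in the appendices.

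## II. Fokker-Planck versus Ehrenfest collision operators

We consider the kinetic equation

$$(\partial_t+\mathbf v\cdot\partial_{\mathbf x}+\mathbf a\cdot\partial_{\mathbf v})f=\gamma\,\partial_{\mathbf v}\cdot(\mathbf v+v_T^2\partial_{\mathbf v})f ,\tag{1}$$

where $\mathbf a(\mathbf x)$ is the acceleration and $v_T$ the thermal speed. From now on time is measured in units of $1/\gamma$ and velocity in units of $v_T$. The field then enters through the reduced drift $\mathbf u=\mathbf a/\gamma v_T$. In one dimension, friction, noise and field act on a test function as $\mathcal L\psi=(u-v)\psi'+\psi''$.

Let $c=N^{-1/2}$ and $v=c(\sigma_1+\dots+\sigma_N)$ with $\sigma_i=\pm1$. If $j$ spins are up, the velocity and its weight are

$$v_j=(2j-N)c,\qquad w(v_j)=2^{-N}\binom Nj,\qquad 0\le j\le N. \tag{2}$$

Put $m=cu$ and assume $|m|\le1$. Let each spin flip independently at rate $(1-m\sigma)/2$. The velocity then jumps by $\pm2c$ at rates $(1\pm m)(N\mp v/c)/4$, so its generator is

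$$\mathcal L_N\psi=(u-v)\,\delta\psi+(1-uv/N)\,\delta^2\psi . \tag{3}$$

Here $\delta$ and $\delta^2$ are the centred first and second difference quotients with step $2c$. Thus $\mathcal L_N=\mathcal L+O(1/N)$ on smooth functions.

This order in the velocity spacing is the best that non-negative rates allow. On a grid of spacing $2c$ the fourth jump moment is at least $4c^2$ times the second, whereas it vanishes for $\mathcal L$ (compare Pawula's theorem [16]).

In $d$ dimensions each Cartesian component has its own $N$ spins and its own bias $m_\alpha=cu_\alpha$. Weights and collision matrices are products over components, so we write the one-dimensional formulas.

## III. The lattice Fokker-Planck equation

We take the mesh $\Delta x=c\Delta t$, so that every velocity carries a population from node to node. In a collision each spin flips independently with probability

$$p_\sigma=(1-m\sigma)\frac{r}{1+r},\qquad r=\frac{\tanh(m\Delta t/2)}{m}, \tag{4}$$

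where $m$ is evaluated at the node and $r=\Delta t/2$ if $m=0$. Only $N+1$ populations are stored, since the collision matrix $T$ follows from

$$\sum_{j'}T(v_j\to v_{j'})\,s^{j'}=[p_++(1-p_+)s]^{j}\,[1-p_-+p_-s]^{N-j}. \tag{5}$$

The lattice FPE is

$$f(x+v\Delta t,v;t+\Delta t)=\sum_{v'}T_x(v'\to v)\,f(x,v';t). \tag{6}$$

A collision changes the mean of a spin from $\sigma$ to $\theta\sigma+(1-\theta)m$, with $\theta=(1-r)/(1+r)$. At zero field this is the damping factor of the Langevin integrator of Ref. [17]. The following properties hold for every $N$, every $\Delta t>0$ and $|u|\le\sqrt N$.

*(a) Positivity, stability and H-theorem.* Since $|m|r<1$, we have $0\le p_\sigma\le1$, so $T$ is a stochastic matrix. Streaming is a permutation. Hence Eq. (6) conserves mass and positivity in an arbitrary field $u(x)$. For two non-negative solutions, the triangle and log-sum inequalities show that $\sum|f-g|$ and $\sum f\ln(f/g)$ cannot increase.

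*(b) Spectrum.* The elementary symmetric polynomial of degree $k$ in the variables $\sigma_i-m$ is an eigenfunction of $T$ with eigenvalue $\theta^k$. This is the counterpart of the Hermite spectrum $e^{-k\Delta t}$.

*(c) Ohm's law and Einstein relation.* In a uniform field the homogeneous stationary state has mean spin $m$, so its drift is exactly $Ncm=u$. At $u=0$ the velocity autocorrelation is $\theta^n$. The diffusion coefficient is therefore exactly $\Delta t(\frac12+\sum_{n\ge1}\theta^n)=\Delta t/2r=1$.

*(d) Boltzmann equilibrium.* In a uniform field,

$$f^{eq}(x,v)=w(v)\,e^{u(x-v\Delta t/2)} \tag{7}$$

is exactly stationary. Indeed, its spins are independent with mean $-\tanh(m\Delta t/2)=-mr$. The collision turns this mean into $-\theta mr+(1-\theta)m=+mr$. It thus produces $w(v)e^{u(x+v\Delta t/2)}$, which streams back into Eq. (7).

The condition $|u|\le\sqrt N$ says that the drift does not exceed the largest lattice speed. It is necessary for (a) and (c) to hold together, and any bounded field satisfies it for $N$ large enough.

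As Eq. (7) suggests, a population should be assigned to the midpoint $\xi=x-v\Delta t/2$ of the link it has just crossed. With this convention Appendix A proves the following.

**Bulk convergence.** *Let $\mathbf u(\mathbf x)$ and $\psi(\mathbf x,\mathbf v)$ be bounded together with all their derivatives, in any dimension. Let $\Delta t\le1$ and $N\ge\sup u_\alpha^2$. Start Eqs. (1) and (6) from the same probability distribution, with bounded fourth velocity moment. Then, for $t=n\Delta t\le t_{\max}$,*

$$\big|\langle\psi\rangle_{\rm lattice}-\langle\psi\rangle_{\rm FPE}\big|\le C\,(\Delta t^2+1/N). \tag{8}$$

Throughout the paper, $C$ and the constants implied by $O(\cdot)$ are independent of $N$ and $\Delta t$.

## IV. A kinetic model of an open pore

The pore occupies $0<x<L$ and carries a uniform field $u\ge0$. Negative fields follow by reflection. In the notation of Ref. [1], $L=\gamma^\star$ and $uL=a^\star$. The reservoirs impose

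$$f(0,v)=n_l\,\phi(v)\quad(v>0),\qquad f(L,v)=n_r\,\phi(v)\quad(v<0), \tag{9}$$

where $\phi$ is the unit Maxwellian. The stationary state is the one generated by independent Langevin ions, injected according to Eq. (9) and removed when they first leave the pore.

We first replace $\mathcal L$ by $\mathcal L_N$ and $\phi$ by $w$, keeping $x$ and $t$ continuous. We take $N=2M+1$, so that no velocity vanishes, and $u<\sqrt N$. The probability $h(x,v)$ of leaving through the right end solves

$$v\,\partial_xh+\mathcal L_Nh=0,\qquad h(0,v)=0\ \ (v<0),\qquad h(L,v)=1\ \ (v>0). \tag{10}$$

Along a trajectory, any solution of the differential equation is a bounded martingale until the exit time, which is almost surely finite. The homogeneous version of Eq. (10) therefore has only the zero solution, and Eq. (10) has exactly one.

For a single spin, the adjoint generator satisfies $(\mathcal L_1^\dagger g)(\sigma)-m\sigma g(\sigma)=\frac12(1+m\sigma)[g(-\sigma)-g(\sigma)]$. Summing over spins shows that $w\,e^{ux}$ is stationary, and that the stationary distribution in the pore is

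$$f(x,v)=w(v)e^{ux}\left[n_l-(n_l-n_re^{-uL})\,h(x,-v)\right]. \tag{11}$$

The current, which does not depend on $x$, is

$$J_N=G_N\,(n_l-n_re^{-uL}),\qquad G_N=e^{ux}\sum_v v\,w(v)\,h(x,v). \tag{12}$$

The task is to find the conductance $G_N$ and its continuum counterpart $G$.

## V. Exact solution with $N+1$ velocities

Let $u>0$. For $0\le k,l\le M$ define

$$\omega_k^2=\frac{u^2}4+\frac{Nk(N-k)}{(N-2k)^2},\qquad \sinh\alpha_k=\frac{2c\,\omega_k}{\sqrt{1-m^2}}, \tag{13}$$

with $\omega_k>0$, and

$$Z_k=e^{-(N-2k)\alpha_k}\prod_{l\ne k}\frac{\omega_l+\omega_k}{|\omega_l-\omega_k|}, \tag{14}$$

$$A_{kl}=\frac{\sqrt{B_kB_l}}{\omega_k+\omega_l},\qquad B_k=2\omega_kZ_k\,e^{-\omega_kL}. \tag{15}$$

We shall show that

$$G_N=u\left(1-\frac{u^2}N\right)^{-N/2}e^{uL/2}\,\big[A(1-A^2)^{-1}\big]_{00}. \tag{16}$$

*Modes.* We look for solutions $e^{-(u/2+z)x}\varphi(v)$ of the differential equation in (10). The operator $\mathcal L_N-(u/2+z)v$ is a sum of $N$ copies of the single-spin matrix

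$$\begin{pmatrix}-\frac12-cz&\frac{1-m}2\\[2pt] \frac{1+m}2&-\frac12+cz\end{pmatrix}. \tag{17}$$

Put $2cz=\sqrt{1-m^2}\sinh\alpha$ and $\beta=\sqrt{(1-m)/(1+m)}$. The eigenvalues of this matrix are $\frac12(-1\pm\sqrt{1-m^2}\cosh\alpha)$, with eigenvectors $(\pm\beta e^{\mp\alpha},1)$.

Take the product of $N-k$ eigenvectors of the upper sign and $k$ of the lower sign, and average it over permutations of the spins. Its eigenvalue vanishes when $(N-2k)\sqrt{1-m^2}\cosh\alpha=N$, that is, when $z=\pm\omega_k$. These $N+1$ exponents are distinct, so the modes $\varphi_z$ give a basis of solutions. At the extreme velocities,

$$\varphi_z(v_0)=1,\qquad \varphi_{\pm\omega_k}(v_N)=(-1)^k\beta^Ne^{\mp(N-2k)\alpha_k}. \tag{18}$$

Since $e^{-\alpha_0}=\beta$, we have $\varphi_{-\omega_0}=1$ and $\varphi_{\omega_0}(v_j)=\beta^{2j}$. We write $h=\sum_zg_z\,e^{-(u/2+z)x}\varphi_z$.

*Boundary conditions.* The matrix $\mathcal L_N$ is tridiagonal, with non-zero off-diagonal entries. Hence $\partial_x^ih(x,v_0)$ is a combination of $h(x,v_0),\dots,h(x,v_i)$ in which the last coefficient is non-zero. As in Ref. [14], the conditions at $x=0$ thus say that the derivatives of $h(x,v_0)$ of orders $0,\dots,M$ vanish there. Equivalently, $\sum_zg_zz^i=0$ for $0\le i\le M$.

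Let $D(z)=\prod_l(z^2-\omega_l^2)$. By the residue theorem and a count of dimensions, these conditions hold exactly when

$$g_z=P(z)/D'(z),\qquad \deg P\le M.$$

The same argument applied to $h(x,v_N)-1$ at $x=L$ gives

$$\big[g_z\varphi_z(v_N)-\delta_{z,-\omega_0}\big]e^{-zL}=\beta^NQ(-z)/D'(z),\qquad \deg Q\le M .$$

Set $\epsilon_k=(-1)^ke^{-\omega_kL-(N-2k)\alpha_k}$, so that $\epsilon_0=\beta^Ne^{-uL/2}$. Eliminating $g_z$ at $z=\pm\omega_k$ yields

$$Q(-\omega_k)=\epsilon_kP(\omega_k),\qquad P(-\omega_k)=\epsilon_kQ(\omega_k)+\delta_{k0}D'(-\omega_0). \tag{19}$$

*Interpolation.* With $\Pi(z)=\prod_l(z+\omega_l)$, write

$$P(z)=\Pi(z)\sum_l\frac{p_l}{z+\omega_l},\qquad Q(z)=\Pi(z)\sum_l\frac{q_l}{z+\omega_l}.$$

The sign of $\Pi'(-\omega_k)$ is $(-1)^k$, so $\epsilon_k\Pi(\omega_k)/\Pi'(-\omega_k)=B_k$. Equation (19) becomes

$$q=BKp,\qquad p=BKq+\eta\,e_0. \tag{20}$$

Here $B=\mathrm{diag}(B_k)$, $K_{kl}=1/(\omega_k+\omega_l)$, $e_0$ is the first unit vector and $\eta=D'(-\omega_0)/\Pi'(-\omega_0)$.

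The matrix $BK$ is diagonally similar to $A$. The latter is positive semidefinite, because $K_{kl}=\int_0^\infty e^{-(\omega_k+\omega_l)s}ds$. It cannot have the eigenvalue 1 for any $L>0$, since an eigenvector $p=q$ of $BK$ would give a non-zero solution of the homogeneous problem. As $A$ is continuous in $L$ and tends to zero for $L\to\infty$, we have $\|A\|<1$ for $L>0$ and $\|A\|\le1$ at $L=0$.

Now $A(L)=e^{-\Omega L/2}A(0)e^{-\Omega L/2}$ with $\Omega=\mathrm{diag}(\omega_k)$, and $\omega_k\ge\sqrt k$. Denoting by $A'$ the block $k,l\ge1$, we obtain bounds that are uniform in $N$:

$$Z_k=A_{kk}(0)\le1,\qquad \|A\|\le e^{-uL/2},\qquad \|A'\|\le e^{-L}. \tag{21}$$

*Current.* Equation (20) gives $p=\eta[1-(BK)^2]^{-1}e_0$, which determines $h$ and, through Eq. (11), the whole distribution. Using $D'(\omega_0)=-\eta\,\Pi'(-\omega_0)$, we find

$$g_{\omega_0}=\frac{\Pi(\omega_0)(Kp)_0}{D'(\omega_0)}=-\frac1{\epsilon_0}\big[A(1-A^2)^{-1}\big]_{00}.$$

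Since Eq. (12) is independent of $x$, only this mode contributes to it. Therefore

$$G_N=g_{\omega_0}\sum_jv_j\,w(v_j)\beta^{2j}=-u(1+m)^{-N}g_{\omega_0},$$

and Eq. (16) follows from $(1+m)\beta=\sqrt{1-m^2}$.

For $N=1$ the formula reduces to the elementary two-speed result $G_1=u/[1+u-(1-u)e^{-uL}]$.

## VI. Continuum limit and convergence of the lattice current

For the continuum we define $A$ by Eq. (15), with $k,l=0,1,2,\dots$ and

$$\omega_k=\sqrt{k+\frac{u^2}4},\qquad Z_k=\lim_{n\to\infty}e^{-4\omega_k\sqrt n}\prod_{l\le n,\ l\ne k}\frac{\omega_l+\omega_k}{|\omega_l-\omega_k|}. \tag{22}$$

Products of this type are familiar from the half-space problem [9,10].

**Exact current.** *For all $u>0$ and $L>0$, the stationary current of the FPE with the boundary conditions (9) is $J=G\,(n_l-n_re^{-uL})$, where*

$$G=u\,e^{u^2/2+uL/2}\,\big[A(1-A^2)^{-1}\big]_{00}. \tag{23}$$

*For $0\le u\le u_0$, $L$ in a compact subset of $(0,\infty)$, and all sufficiently large odd $N$,*

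$$|G_N-G|\le C/N. \tag{24}$$

Appendix B shows that Eq. (16) tends to Eq. (23) at this rate, uniformly in $0<u\le u_0$. It remains to identify the limit with the conductance of the FPE.

The Ehrenfest velocity converges in law, locally uniformly in time, to the Ornstein-Uhlenbeck process [12,18], and the positions converge with it. The injection weights $|v|w(v)$ converge to $|v|\phi(v)dv$ by the central limit theorem. The side of exit is a continuous function of the path, provided that the path enters with non-zero velocity and leaves in finite time with non-zero velocity.

For Langevin paths this holds almost surely. Indeed, by Bulinskaya's lemma [19], a $C^1$ process with bounded one-time densities almost surely never meets a given level with zero derivative, and the lemma applies on every interval $0<t_1\le t\le t_2$. The transmitted fluxes in both directions therefore converge, so $J_N\to J$ for every $u\ge0$. Each $G_N$ is continuous in $u$, so Eq. (24) extends to $u=0$, where $G$ is the limit of Eq. (23).

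Equation (23) is a multiple-reflection series $\sum_n(A^{2n+1})_{00}$ with positive terms. It converges geometrically by Eq. (21), and its matrix entries obey $A_{kl}\le e^{-(\sqrt k+\sqrt l)L/2}$. Keeping only $A_{00}$ gives the lower bound

$$G\ge\frac{u\,e^{u^2/2}Z_0}{1-Z_0^2e^{-uL}},$$

which becomes exact as $L\to\infty$.

To reach zero field, let $y=(A_{0k})_{k\ge1}$. Block inversion gives

$$\big[A(1-A^2)^{-1}\big]_{00}=\frac12\Big(\frac1{\Delta_-}-\frac1{\Delta_+}\Big),\qquad \Delta_\mp=1\mp A_{00}-y^{T}(1\mp A')^{-1}y. \tag{25}$$

As $u\to0$, Eq. (22) gives $\ln Z_0=u\,\zeta(\frac12)+o(u)$, while $y_k\sim\sqrt u\,b_k$ with $b_k=\sqrt{B_k/k}$. Hence

$$\frac1{G}\bigg|_{u=0}=L-2\zeta(\tfrac12)-2\,b^T(1-A')^{-1}b. \tag{26}$$

The second term is twice the known Milne length $1.46035\ldots$ [9]. The third is the complete interaction between the two boundary layers, and is $O(e^{-L})$ for long pores.

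The flux-matched solution [7] gives $1/G=L+\sqrt{2\pi}$ instead. At $\gamma^\star=10$, one of the values used in Ref. [1], it overestimates the zero-field conductance by 3.3%. A scheme that converges to the solution with Maxwellian reservoirs therefore cannot converge to that benchmark.

At finite $N$, the same expansion of Eq. (14) gives the Milne length

$$\ell_N=\sqrt N-\sum_{k=1}^M\frac{N-2k}{\sqrt{Nk(N-k)}}=-\zeta(\tfrac12)+\frac{3\zeta(-\frac12)}{2N}+O(N^{-3/2}). \tag{27}$$

The last step is the Euler-Maclaurin formula for an algebraic end-point singularity [20]. Thus the order $1/N$ is attained. With four and six velocities, $\ell_3=1.324$ and $\ell_5=1.383$ are already closer to the true value than the $1.253$ implied by the benchmark.

We finally return to the lattice equation (6). Take $L$ to be a multiple of $\Delta x$ and place the nodes at half-integer multiples of $\Delta x$. Before each collision, set the populations outside the pore to $n_lf^{eq}$ on the left and $n_re^{-uL}f^{eq}$ on the right. Only $N$ layers of such nodes are needed on each side.

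Every ion eventually leaves, so the stationary state is unique. The equilibrium (7) carries no current, because the links crossing a given plane have the same midpoints for $v$ and $-v$. By linearity, the lattice current is exactly $G_{N,\Delta t}(n_l-n_re^{-uL})$ for some $G_{N,\Delta t}$. It therefore vanishes at the Nernst potential on every mesh. Appendix C proves the remaining estimate.

**Convergence in the pore.** *Under the conditions of Eq. (24), and for $\sqrt N\Delta t\le1$,*

$$|G_{N,\Delta t}-G|\le C\left(1/N+\sqrt N\,\Delta t\right). \tag{28}$$

In particular, the choice $\Delta t\sim N^{-3/2}$ gives second-order convergence in the velocity spacing, with no assumption on the regularity of the boundary layers.

## VII. Conclusion

Replacing the Hermite projection by an Ehrenfest collision gives a lattice FPE that is positive, stable for all time steps and provably convergent to the kinetic equation. The same model can be solved in an open pore. This provides the exact current-voltage relation (23), to which the lattice current converges with the bound (28).

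Some limitations remain. The scheme uses $(N+1)^d$ populations with $N\ge u^2$, so it does not reach the frictionless limit at fixed field. Boltzmann equilibrium is exact at finite $\Delta t$ only for uniform fields. In the pore we have proved first order in $\Delta t$, and we do not claim that this is optimal. Ion-ion collisions are not treated. All results are analytical, and we report no simulations.

## Appendix A: Error analysis in the bulk

We use the telescoping argument of Talay and Tubaro [21]. Let $\mathcal G=v\cdot\partial_x+\mathcal L$ and $\mathcal G_N=v\cdot\partial_x+\mathcal L_N$. The function $U=e^{s\mathcal G}\psi$ has bounded derivatives of all orders for $s\le t_{\max}$. This follows by differentiating the Langevin flow, whose noise is additive and whose drift has bounded derivatives.

For $\Delta t\le1$ we have $\theta\ge1/3$, and Eq. (4) is the transition law of the continuous-time spin over a time $-\ln\theta$. Thus, for each Cartesian component,

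$$T=e^{\gamma'\Delta t\,\mathcal L_N},\qquad \gamma'=-\frac{\ln\theta}{\Delta t}=1+O(\Delta t^2), \tag{A1}$$

uniformly in $|m|\le1$. In the variables $(\xi,v)$, one lattice step acts on test functions as $STS$, where $S=\exp(\frac12\Delta t\,v\cdot\partial_x)$.

Equation (3) gives $\mathcal L_N(1+|v|^4)\le C(1+|v|^4)$, and the same holds for $\mathcal L$. Fourth moments therefore stay bounded up to $t_{\max}$.

Difference quotients are averages of derivatives. Hence any product of at most three factors $\mathcal L_N$ or $v\cdot\partial_x$, applied to $U$ or $SU$, is bounded by $C(1+|v|)^3$. Expanding $S$ and $T$ by Taylor's formula, and bounding the remainder of $T$ with the moment estimate, we get

$$STS\,U=\big(1+\Delta t\,\mathcal G_N+\tfrac12\Delta t^2\mathcal G_N^2\big)U+O\big(\Delta t^3(1+|v|)^3\big).$$

The function $e^{\Delta t\mathcal G}U$ has the same expansion with $\mathcal G$ in place of $\mathcal G_N$. By Eq. (3), $(\mathcal G_N^i-\mathcal G^i)U=O\big((1+|v|)^2/N\big)$ for $i=1,2$. The error in one step is thus at most $C(\Delta t^3+\Delta t/N)(1+|v|)^3$. Averaging it over the lattice solution and summing over at most $t_{\max}/\Delta t$ steps gives Eq. (8).

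## Appendix B: The limit of many velocities

Throughout, $0<u\le u_0$, $L$ lies in a compact subset of $(0,\infty)$, and the constants do not depend on $u$. Fix $k$, and put $z=\omega_k$ and $F(\omega)=\ln|(\omega+z)/(\omega-z)|$. Inverting Eq. (13) gives the counting function

$$l(\omega)=\frac N2\left[1-\Big(1+\frac{4\omega^2-u^2}N\Big)^{-1/2}\right],$$

whose continuum version is $\omega^2-u^2/4$.

*An integral identity.* Substitute $2c\omega=\sqrt{1-m^2}\sinh\alpha$, so that $N/2-l=N/(2\sqrt{1-m^2}\cosh\alpha)$. Integration by parts gives

$$\int_{\omega=0}^\infty F\,dl=\frac{N\sinh\alpha_k}{\sqrt{1-m^2}}\ \mathrm{PV}\!\int_0^\infty\frac{d\alpha}{\sinh^2\alpha_k-\sinh^2\alpha}=(N-2k)\alpha_k .$$

The principal value equals $\alpha_k/(\sinh\alpha_k\cosh\alpha_k)$, as one sees by taking $\tanh\alpha$ as the variable. Therefore

$$\ln Z_k=\sum_{l\ne k}F(\omega_l)-\int_{\omega=0}^\infty F\,dl. \tag{B1}$$

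In the continuum, $\int_0^X2\omega F\,d\omega=(X^2-z^2)F(X)+2zX=4zX+O(1/X)$. Equation (22) is thus Eq. (B1) again, with sum and integral cut at $l=n+\frac12$ and $n\to\infty$.

*Comparison of the two expressions.* We claim that, for $k\le N^{1/4}$ and $N$ large,

$$\big|\ln Z_k^{(N)}-\ln Z_k^{(\infty)}\big|\le C\,\omega_k(1+k)^2/N. \tag{B2}$$

Split Eq. (B1) at $l=n+\frac12$ with $n=\lceil16(k+1+u_0^2)\rceil$, so that $n\ge8z^2$.

Below the cut, the quantities $\omega_l$, $z$ and $dl/d\omega$ differ from their continuum values by factors $1+O(n/N)$. So does

$$\omega_l^2-z^2=\frac{(l-k)\,N^3(N-l-k)}{(N-2l)^2(N-2k)^2}.$$

For $k\ge1$ the sum therefore changes by $O(n^2/N)$. For $k=0$, where $z=u/2$ for all $N$ and $F=2\,\mathrm{artanh}(z/\omega_l)$, it changes by $O(z/N)$. The integral is $O(z\sqrt n)$, and rescaling $\omega$ by $z$ shows that it changes by $O(zn^{3/2}/N)$.

Above the cut, $F=\Psi(l,l/N)$ at finite $N$ and $F=\Psi(l,0)$ in the continuum, each with its own $z$, where

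$$\Psi(l,t)=2\,\mathrm{artanh}\frac{z(1-2t)}{\sqrt{l(1-t)+u^2(1-2t)^2/4}} .$$

For $0\le t\le\frac12$ the argument of the artanh is at most $\frac12$. Hence $\partial_l^i\partial_t^j\Psi$ and $z\partial_z\partial_l^i\Psi$ are $O(z\,l^{-1/2-i})$.

The finite-$N$ integral ends at $l=N/2=M+\frac12$. By the midpoint rule, sum minus integral equals $\int\kappa(l)\,(d^2F/dl^2)\,dl$, where $\kappa$ is a periodic kernel independent of $N$ with $|\kappa|\le\frac18$. This integral converges in the continuum, which proves that the limit (22) exists. For $l\le N/2$ the two second derivatives differ by $O(z\,l^{-3/2}/N)$, which integrates to $O(z/N)$. The range $l>N/2$ of the continuum adds $O(zN^{-3/2})$. This proves Eq. (B2).

*The matrices.* Pad the finite matrix with zeros. By Eq. (21), which passes to the limit, all entries are at most $e^{-(\sqrt k+\sqrt l)L/2}$, and those of $y$ carry a further factor $O(\sqrt u)$. Entries with an index above $N^{1/4}$ thus contribute less than any power of $1/N$. By Eq. (B2), the others have relative error $O\big((1+k+l)^3/N\big)$.

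It follows that $A_{00}$, $y$ and $A'$ differ from their limits, in norm, by $O(u/N)$, $O(\sqrt u/N)$ and $O(1/N)$ respectively. Since $\|A'\|\le e^{-L}$, the quantities $\Delta_\mp$ of Eq. (25) differ from their limits by $O(u/N)$. Moreover,

$$\Delta_\mp=1/[(1\mp A)^{-1}]_{00}\ge1-e^{-uL/2}\ge u/C.$$

Together with $(1-u^2/N)^{-N/2}=e^{u^2/2}[1+O(1/N)]$, this gives the rate (24).

The derivatives of $A_{00}$, $y$ and $A'$ with respect to $L$ are likewise $O(u)$, $O(\sqrt u)$ and $O(1)$. Hence $G_N$ is Lipschitz in $L$, uniformly in $N$ and $u$.

## Appendix C: Time-step error in the pore

Take $n_l=1$ and $n_r=0$. Extend the stationary lattice populations as constants over the cells, including the reservoir values for $x<0$. Equation (6) then holds for all real $x$ in the pore. Positivity gives $0\le f\le f^{eq}$, and so $f\le Cw$ for $x<L$.

Let $V(s)$ be the velocity process with generator $\gamma'\mathcal L_N$, as in Eq. (A1), started from $v$. We compare two operators:

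- $\mathcal T_\Delta$, the lattice step, which moves the ion by $V(\Delta t)\Delta t$;
- $\mathcal T$, the continuous motion, which moves it by $\int_0^{\Delta t}V\,ds$.

The continuous motion leaves $\mu=w\,e^{\gamma'ux}$ invariant. By rescaling, its conductance is $G'=G_N(u,\gamma'L)$, and the Lipschitz bound gives $G'=G_N+O(\Delta t^2)$.

Let $H$ be its exit probability, extended by 0 for $x<0$ and by 1 for $x>L$. Shifting a trajectory to the right can only favour exit on the right. Hence $H$ is non-decreasing in $x$, with total variation 1.

Finally, let $\rho=\sup_{s\le\Delta t}|V(s)-v|$. Each spin flips at a rate of at most $\gamma'$, so

$$\langle\rho\rangle\le2c\,N\gamma'\Delta t\le C\sqrt N\Delta t. \tag{C1}$$

Inside the pore $f$ is stationary, and $H$ vanishes on the left. The mass delivered beyond $L$ in one step is therefore

$$\Delta t\,G_{N,\Delta t}=\int_{x<L}\sum_vf\,(\mathcal T_\Delta H-H)\,dx. \tag{C2}$$

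The two motions end with the same velocity, at positions at most $2\rho\Delta t$ apart. Monotonicity gives $\int|H(x+s,v)-H(x,v)|\,dx=|s|$. Replacing $\mathcal T_\Delta$ by $\mathcal T$ in Eq. (C2) thus costs at most $C\langle\rho\rangle\Delta t$.

Along the continuous motion, $H$ is a martingale apart from its jumps when the ion enters the pore. Hence $\mathcal TH-H=E_l-E_r$. Here $E_l$ is the expected sum of $H(0^+,V)$ over entries on the left during the step, and $E_r$ is the expected sum of $1-H(L^-,V)$ over entries on the right. Invariance of $\mu$ gives

$$\int_{-\infty}^\infty\sum_v\mu\,E_l\,dx=\Delta t\sum_{v>0}v\,w(v)H(0^+,v)=\Delta t\,G'. \tag{C3}$$

An entry on the left starting from $x>0$, or on the right starting from $x<L$, requires $V$ to change sign. In that case $|V|\le2\rho$ throughout the step. For a given velocity history, the number of crossings of a level, integrated over the starting point, equals the distance travelled, which is then at most $2\rho\Delta t$.

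Only starting points within $\sqrt N\Delta t\le1$ of the pore matter, and there $f$ and $\mu$ are at most $Cw$. All these re-entries therefore contribute $O(\langle\rho\rangle\Delta t)$ to Eqs. (C2) and (C3).

What remains in both equations is the integral of $E_l$ over $-1\le x<0$. In that region $f=\mu\,[1+O(\sqrt N\Delta t)]$. Since $G'\le1$, Eqs. (C1)–(C3) give

$$|G_{N,\Delta t}-G'|\le C\sqrt N\Delta t.$$

Combining this with Eq. (24) proves Eq. (28).
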